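\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\QMC}{\operatorname{QMC}}
\newcommand{\Prod}{\operatorname{PROD}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\en}{\mathcal{E}_n}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\title{Comparison theorems for the quantum Max-Cut\\ of a random graph}
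\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves a quantum counterpart of the Dembo--Montanari--Sen
theorem on the maximum cut of a sparse random graph. For a random
$d$-regular graph on $n$ vertices, the quantum Max-Cut value is
$n\,(d/8+\en\sqrt d+O(d^{1/4}))$, where $\en$ is the ground-state energy
per site of the Gaussian Heisenberg spin glass at total spin zero.
A nonasymptotic version holds for Erd\H{o}s--R\'enyi graphs, sparse or
dense. For large $n$, the coefficient $\en$ lies between $0.219$ and
$0.361$. Entanglement accounts for a fixed fraction of the second term:
on a random regular graph, every product state misses the optimum by at
least $0.006\,n\sqrt d$.

The proofs combine a two-sided Gaussian comparison, derived from Stahl's
theorem, with a deterministic bound on how the energy of a Heisenberg
Hamiltonian varies with the total spin.
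\end{abstract}

\section{Main results}\label{sec:main}

Quantum Max-Cut asks for the largest eigenvalue of a sum of singlet
projectors, one for each edge of a graph. It is equivalent to finding the
ground-state energy of the Heisenberg antiferromagnet, and it has become a
standard test problem for approximating local Hamiltonians
\cite{GP19,AGM20,King23,HNPTW23}. Large regular graphs are natural
benchmark instances \cite{KKZ24}. To interpret such a benchmark, one needs
to know the optimal value on a typical graph.

The classical question has a well-known answer. Dembo, Montanari \& Sen
\cite{DMS17} proved that the maximum cut of a random graph with $n$
vertices and large average degree $d$ is
\begin{equation}\label{eq:dms}
 n\left(\frac d4+\mathsf P_*\sqrt{\frac d4}+o(\sqrt d)\right),
\end{equation}
where $\mathsf P_*$ is the ground-state energy of the
Sherrington--Kirkpatrick model. A random cut attains the first term, so
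the optimization problem lives in the second.

This paper identifies the second term for quantum Max-Cut. The
Sherrington--Kirkpatrick model is replaced by the quantum Heisenberg spin
glass of Bray \& Moore \cite{BM80}, restricted to rotation-invariant
states.

\subsection{The quantum Max-Cut model}

Throughout, the number $n$ of qubits is even. Let $\sigma_i$ be the vector
of the three Pauli matrices acting on the $i$th factor of
$(\C^2)^{\otimes n}$, and let $S_i:=\sigma_i/2$ be the spin. For $i\ne j$,
set
\[
 K_{ij}:=-S_i\cdot S_j .
\]
This matrix has eigenvalues $3/4$ and $-1/4$, and $\frac14+K_{ij}$ is the
projector onto the singlet state of the pair. For a real symmetric
$n\times n$ matrix $J$ with zero diagonal, define
\[
 H(J):=\sum_{i<j}J_{ij}K_{ij}
 \quad\text{and}\quad
 \Lambda(J):=\lmax(H(J)).
\]
Let $G$ be a graph with edge set $E$ and adjacency matrix $A$. Its
\emph{quantum Max-Cut value} is
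\begin{equation}\label{eq:qmc}
 \QMC(G):=\lmax\Big(\sum_{ij\in E}\big(\tfrac14+K_{ij}\big)\Big)
 =\frac{\abs E}{4}+\Lambda(A).
\end{equation}
The maximally mixed state has energy $\abs E/4$, so we call $\Lambda(A)$
the \emph{surplus}.

\subsection{The Gaussian spin glass}

Write $S:=\sum_iS_i$ for the total spin. The matrix $S\cdot S$ commutes
with every $K_{ij}$, and its eigenvalues are $s(s+1)$ for
$s=0,1,\dots,n/2$. The corresponding eigenspace is the \emph{spin-$s$
sector}. Let $\Lambda_s(J)$ be the largest eigenvalue of $H(J)$ on this
sector, so that $\Lambda(J)=\max_s\Lambda_s(J)$.

Let $\Gamma$ be a symmetric $n\times n$ matrix with zero diagonal and
independent standard normal entries above the diagonal. The Hamiltonian
$n^{-1/2}H(\Gamma)$ is the Heisenberg spin glass. Define its
\emph{singlet ground-state energy}:
\begin{equation}\label{eq:en}
 \en:=n^{-3/2}\,\E\Lambda_0(\Gamma).
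\end{equation}
This number depends on $n$ alone. It governs the surplus for both graph
models below, whatever the degree.

\subsection{Comparison: Erd\H{o}s--R\'enyi graphs}

In the graph $G(n,p)$, each edge is present independently with
probability $p$. Our first result holds at every finite size.

\begin{theorem}[Quantum Max-Cut: Erd\H{o}s--R\'enyi graph]\label{thm:er}
There is an absolute constant $C$ with the following property. Suppose
that $v:=np(1-p)\ge1$, and let $A$ be the adjacency matrix of
$G\sim G(n,p)$. Then
\begin{equation}\label{eq:er}
 \en\,n\sqrt v-Cnv^{1/4}\ \le\ \E\Lambda_0(A)\ \le\ \E\Lambda(A)
 \ \le\ \en\,n\sqrt v+Cnv^{1/4}.
\end{equation}
Furthermore, with probability at least $1-n^{-1/2}$,
\[
 \Big|\QMC(G)-\frac{\abs E}{4}-\en\,n\sqrt v\Big|\le Cnv^{1/4}.
\]
\end{theorem}

The proof appears in Section~\ref{sec:er}. For example, a uniformly random
graph on $n$ vertices has surplus $\frac12\en n^{3/2}+O(n^{5/4})$.

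\subsection{Comparison: Random regular graphs}

The same coefficient appears when all of the degrees are equal.

\begin{theorem}[Quantum Max-Cut: Random regular graph]\label{thm:reg}
There is an absolute constant $C$ with the following property. Fix
$d\ge3$, and let $G$ be a uniformly random simple $d$-regular graph on $n$
vertices. With probability tending to one as $n\to\infty$,
\[
 \Big|\frac{\QMC(G)}{n}-\frac d8-\en\sqrt d\Big|\le Cd^{1/4}.
\]
\end{theorem}

See Section~\ref{sec:reg} for the proof.

\subsection{The size of the surplus and the role of entanglement}

Let $\Prod(G)$ be the largest expectation of the Hamiltonian
in~\eqref{eq:qmc} over product states. On a graph of large degree, product
states are optimal to leading order \cite{BH16}. They are not optimal at
the order described by Theorem~\ref{thm:reg}.

\begin{theorem}[Surplus: Explicit bounds]\label{thm:bounds}
The singlet ground-state energy satisfies
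\begin{equation}\label{eq:window}
 0.219\ \le\ \liminf_{n\to\infty}\en\ \le\ \limsup_{n\to\infty}\en
 \ \le\ \tfrac14\sqrt{3\log2}\ <\ 0.361 .
\end{equation}
Furthermore, for each fixed $d\ge3$, a uniformly random $d$-regular graph
satisfies
\begin{equation}\label{eq:gap}
 \QMC(G)\ \ge\ \Prod(G)+0.006\,n\sqrt d
\end{equation}
with probability tending to one.
\end{theorem}

The upper bound is Proposition~\ref{prop:upper}, and the other claims are
proved in Section~\ref{sec:entangle}.

\subsubsection{Remarks}

The basic semidefinite relaxation of quantum Max-Cut maximizes
$\frac14\sum_{ij\in E}(1-3\ip{w_i}{w_j})$ over unit vectors $w_i$; see
\cite{GP19,HNPTW23}. On a random $d$-regular graph, its value is
$n\,(d/8+\frac34\sqrt{d-1}+o(1))$. The upper bound comes from
Fact~\ref{fact:regular}(c), and the lower bound from the vectors in
Section~\ref{sec:wave}. By Theorems~\ref{thm:reg} and~\ref{thm:bounds},
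this relaxation overestimates the surplus by a factor larger than two when
$d$ is large.

Three points are not settled here. We do not prove that the sequence $\en$
converges, and the theorems are stated so that convergence is not needed.
We do not prove that the restriction to spin zero can be dropped
from~\eqref{eq:en}. (The classical analog follows from the symmetry that
reverses a single spin, but $S_i\mapsto-S_i$ is not implemented by a
unitary.) Last, we do not claim that the exponent $1/4$ in the error terms
is optimal.

\subsection{Related work}

\subsubsection{Classical cuts and spin glasses}

The proof of~\eqref{eq:dms} in \cite{DMS17} interpolates between a sparse
graph and a Gaussian model. Sen \cite{Sen18} extended the result to a broad
class of classical optimization problems by Lindeberg's method. Both papers
treat regular graphs by coloring half-edges so as to expose an
Erd\H{o}s--R\'enyi subgraph. Section~\ref{sec:reg} uses that coupling, with
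an analysis adapted to quantum states.

\subsubsection{Universality for quantum systems}

Crawford \cite{Cra07} proved universality of the free energy for
mean-field quantum spin glasses. Anschuetz, Gamarnik \& Kiani \cite{AGK24}
proved universality results for ground-state energies of random Pauli
Hamiltonians, including sparse ones. Those results concern centered
couplings. An adjacency matrix has a mean, whose contribution to $H(A)$ has
norm of order $nd$, far above the surplus. We handle it by means of
Proposition~\ref{prop:spin}.

Brailovskaya \& van Handel \cite{BvH24} and Tropp \cite{Tro26} give general
Gaussian comparisons for the maximum eigenvalue of an independent sum.
Their errors include the term $\sigma_*\sqrt{\log D}$, where $\sigma_*^2$
is the weak variance and $D$ is the dimension. For our model on a sparse
graph, $\sigma_*^2\asymp nd$ and $\log D\asymp n$, so this term is as large
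as the surplus.

We use a technique from \cite{Tro26}: Stahl's theorem bounds the Taylor
remainder in Lindeberg's method by a multiple of the quadratic term, and a
rescaling of the Gaussian then absorbs it. Theorem~\ref{thm:compare}
applies this technique to the logarithm of the trace exponential. The
resulting bound is two-sided and has no weak variance term. A derivative
inequality like the one we need for this logarithm appears in work of
Li \& Cevher \cite{LC19}.

\subsubsection{Entangled trial states}

Anshu, Gosset \& Morenz \cite{AGM20} improved on product states for quantum
Max-Cut by applying commuting two-qubit rotations. King \cite{King23}
developed this approach for general product states on triangle-free graphs.
The circuit in Section~\ref{sec:entangle} is of their type. To obtain an
explicit product state, we apply the Gaussian rounding of \cite{BOV14} to a
truncated Gaussian wave, as in \cite{CGHV15}.

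\subsection{Notation}

The symbol $\norm\cdot$ denotes the Euclidean norm of a vector or the
spectral norm of a matrix. Scalars stand for multiples of the identity, and
$\mathbf 1$ is the vector of ones. Superscripts $a=1,2,3$ label the
components of a spin. The letter $C$ and the notation $O(\cdot)$ refer to
absolute constants, which may change between appearances. The notation
$o(\cdot)$ and the phrase \emph{with high probability} refer to the limit
$n\to\infty$ with $d$ fixed. Logarithms are natural.

\section{Heisenberg Hamiltonians and total spin}\label{sec:spin}

This section collects the properties of $H(J)$ that we require. Since
$S_i\cdot S_i=3/4$ and $K_{ij}$ has only two eigenvalues,
\begin{equation}\label{eq:casimir}
 \sum_{i<j}K_{ij}=\frac{3n}{8}-\frac12\,S\cdot S
 \quad\text{and}\quad
 K_{ij}^2=\frac3{16}+\frac12K_{ij}.
\end{equation}
Also, $\norm{K_{ij}}=3/4$. Thus adding or deleting one edge changes
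$\Lambda(A)$ and $\Lambda_0(A)$ by at most $3/4$.

\subsection{Changing the total spin}

A classical cut can be balanced by moving a few vertices across it. The
next result plays that role for quantum states.

\begin{proposition}[Energy: Adjacent spin sectors]\label{prop:spin}
For every real symmetric $J$ with zero diagonal,
\[
 \Lambda_s(J)\le\Lambda_{s-1}(J)+\tfrac92\norm J
 \quad\text{for } s=1,\dots,n/2 .
\]
\end{proposition}

\begin{proof}
Assume $J\ne0$, and suppress the argument $J$. Let $V_t$ be the irreducible
representation of $\mathrm{SU}(2)$ with spin $t$. Fix a site $i$, and
decompose the space of the other $n-1$ qubits as
$\bigoplus_tV_t\otimes M_t$. Here $M_t$ is a multiplicity space, which is
zero if the spin $t$ does not occur. By the Clebsch--Gordan rule
$V_t\otimes V_{1/2}\cong V_{t-1/2}\oplus V_{t+1/2}$, the spin-$s$ sector of
all $n$ qubits is $V_s\otimes N_s$, where
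\begin{equation}\label{eq:branch}
 N_s\cong M_{s-1/2}\oplus M_{s+1/2}
 \quad\text{and likewise}\quad
 N_{s-1}\cong M_{s-3/2}\oplus M_{s-1/2}.
\end{equation}
A rotation-invariant operator acts only on multiplicity spaces. If it does
not involve site $i$, then it is block diagonal in~\eqref{eq:branch}, and
it has the same block on the two copies of $M_{s-1/2}$.

Introduce the local field $h_i:=\sum_jJ_{ij}S_j$, and split the
Hamiltonian:
\[
 H=H_i+T_i\quad\text{where}\quad T_i:=-S_i\cdot h_i .
\]
The matrices $S_i^a$ and $h_i^a$ commute, so the inequality between the
arithmetic and geometric means gives
\[
 \pm T_i\preccurlyeq Q_i:=\frac38\norm J+\frac{h_i\cdot h_i}{2\norm J}.
\]
Both $H_i$ and $Q_i$ are rotation invariant, and neither involves site $i$.

Let $\psi\in N_s$ be a unit eigenvector of $H$ with eigenvalue $\Lambda_s$,
chosen independently of $i$. Write $\psi=\psi_-\oplus\psi_+$ according
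to~\eqref{eq:branch}. Since $H\preccurlyeq H_i+Q_i$,
\[
 \Lambda_s\le\ip{\psi_-}{(H_i-Q_i)\psi_-}+\ip{\psi_+}{(H_i-Q_i)\psi_+}
 +2\ip{\psi}{Q_i\psi}.
\]
We also have $H_i-Q_i\preccurlyeq H$. Regard $\psi_-$ as a vector in
$N_{s-1}$ and $\psi_+$ as a vector in $N_s$. The first two terms are then
at most $\Lambda_{s-1}\norm{\psi_-}^2$ and $\Lambda_s\norm{\psi_+}^2$.
Writing $P_i$ for the projector of $N_s$ onto $M_{s-1/2}$, we obtain
\begin{equation}\label{eq:one-site}
 (\Lambda_s-\Lambda_{s-1})\ip{\psi}{P_i\psi}\le2\ip{\psi}{Q_i\psi}.
\end{equation}

It remains to sum over $i$. The real matrix $\norm J^2-J^2$ is positive
semidefinite, so
\[
 \sum_ih_i\cdot h_i=\sum_a\sum_{j,k}(J^2)_{jk}S_j^aS_k^a
 \preccurlyeq\frac{3n}{4}\norm J^2 .
\]
Hence $\sum_iQ_i\preccurlyeq\frac34n\norm J$. For the projectors, use the
identity
\[
 2\,S_i\cdot S=S\cdot S+\tfrac34-(S-S_i)\cdot(S-S_i).
\]
On $N_s$, it shows that $S_i\cdot S=-\frac s2+(s+\frac12)P_i$. Since
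$\sum_iS_i\cdot S=s(s+1)$,
\[
 \sum_iP_i=\frac{s(n+2s+2)}{2s+1}\ge\frac n3\quad\text{on } N_s .
\]
Insert these two estimates into the sum of~\eqref{eq:one-site} over $i$.
\end{proof}

\subsection{Couplings of low rank}

A state of spin zero loses little energy to a low-rank coupling whose
factors are nearly constant.

\begin{proposition}[Spin zero: Low-rank couplings]\label{prop:lowrank}
Let $\psi$ be a unit vector in the spin-$0$ sector. For vectors
$x,y\in\R^n$ with nonnegative entries and for any scalars $x_0,y_0$,
\[
 \sum_{i<j}(x_iy_j+y_ix_j)\ip{\psi}{K_{ij}\psi}
 \ge-\frac{3n}{4}\norm{x-x_0\mathbf 1}\,\norm{y-y_0\mathbf 1}.
\]
\end{proposition}

\begin{proof}
Put $S^a(x):=\sum_ix_iS_i^a$. The left-hand side equals
\[
 \frac34\sum_ix_iy_i-\sum_{a=1}^3\ip{S^a(x)\psi}{S^a(y)\psi}.
\]
The first sum is nonnegative. Because $S^a(\mathbf 1)\psi=0$, we can
subtract constants from $x$ and $y$ in the second sum. Finally,
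$\norm{S^a(z)}\le\frac12\sum_i\abs{z_i}\le\frac12\sqrt n\norm z$ for every
$z\in\R^n$.
\end{proof}

\subsection{An upper bound for the Gaussian energy}

We use a standard estimate \cite[Thm.~4.6.1]{Tro15}.

\begin{fact}[Gaussian series]\label{fact:khinchin}
For Hermitian matrices $B_k$ of dimension $D$ and independent standard
normal variables $\gamma_k$,
\[
 \E\lmax\Big(\sum_k\gamma_kB_k\Big)
 \le\Big(2\,\Big\lVert\sum_kB_k^2\Big\rVert\log D\Big)^{1/2}.
\]
\end{fact}

\begin{proposition}[Gaussian energy: Upper bound]\label{prop:upper}
For every even $n$,
\[
 0\le\en\le\tfrac14\sqrt{3(1+1/n)\log2}\le1 .
\]
\end{proposition}

\begin{proof}
Nonnegativity follows from Jensen's inequality. On the spin-$0$ sector,
\eqref{eq:casimir} yields
\[
 \sum_{i<j}K_{ij}^2=\frac{3n(n-1)}{32}+\frac{3n}{16}=\frac{3n(n+1)}{32}.
\]
Apply Fact~\ref{fact:khinchin} on this sector, whose dimension is at most
$2^n$.
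\end{proof}

\section{Comparison for Erd\H{o}s--R\'enyi graphs: Proof}\label{sec:er}

We derive Theorem~\ref{thm:er} from a statement about general matrix
series. The \emph{spread} of a Hermitian matrix $B$ is
$\lmax(B)-\lmin(B)$.

\begin{theorem}[Comparison: Matrix series]\label{thm:compare}
Let $\Delta,B_1,\dots,B_m$ be Hermitian matrices of dimension $D$, where
each $B_k$ has spread at most one. Let $\xi_1,\dots,\xi_m$ be independent
centered random variables with $\abs{\xi_k}\le1$ and variances
$q_k\le1/4$. Form
\[
 Y:=\sum_k\xi_kB_k\quad\text{and}\quad Z:=\sum_k\sqrt{q_k}\,\gamma_kB_k,
\]
where the $\gamma_k$ are independent standard normal variables. For each
$\beta\in(0,1/4]$,
\[
 \E\lmax(\Delta+\ee^{-2\beta}Z)-\frac{\log D}{\beta}
 \ \le\ \E\lmax(\Delta+Y)\ \le\
 \E\lmax(\Delta+\ee^{2\beta}Z)+\frac{\log D}{\beta}.
\]
\end{theorem}

\subsection{Overview of the proof}

We replace the maximum eigenvalue by a log-partition function. Step~1 shows
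that the effect of one bounded coefficient on this function lies between
the effects of two Gaussian coefficients with nearly the same variance.
Step~2 exchanges all of the coefficients. In Step~3, the matrix $\Delta$ is
the mean of $H(A)$. It penalizes large total spin, and
Proposition~\ref{prop:spin} lets us pass to spin zero at a cost of $O(n)$.

\subsection{Background: Stahl's theorem}

The following result is due to Stahl \cite{Sta13}. See \cite{Ere15} for the
statement about the support.

\begin{fact}[Stahl's theorem]\label{fact:stahl}
For Hermitian matrices $M,B$ of the same dimension, there is a finite
positive measure $\nu$ on $[\lmin(B),\lmax(B)]$ such that
$\Tr\ee^{M+tB}=\int\ee^{tx}\,\nu(\mathrm dx)$ for all real $t$.
\end{fact}

\subsection{Step 1: Comparison for one coefficient}

\begin{proposition}[Comparison: One coefficient]\label{prop:one}
Let $M,B$ be Hermitian matrices, where $B$ has spread at most one. For
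$\beta\in(0,1/4]$, put $f(t):=\log\Tr\ee^{M+t\beta B}$. Let $\xi$ be
centered, with $\abs\xi\le1$ and variance $q\le1/4$, and let $\gamma$ be
standard normal. Then
\[
 \E f(\ee^{-2\beta}\sqrt q\,\gamma)\le\E f(\xi)
 \le\E f(\ee^{2\beta}\sqrt q\,\gamma).
\]
\end{proposition}

\begin{proof}
By Fact~\ref{fact:stahl}, the derivatives $f'(t)$, $f''(t)$, and $f'''(t)$
are the mean, the variance, and the third central moment of a probability
measure on a fixed interval of length at most $\beta$. Therefore $f$ is
Lipschitz, $f''\ge0$, and $\abs{f'''}\le\beta f''$. Integration gives
\[
 \ee^{-\beta\abs t}f''(0)\le f''(t)\le\ee^{\beta\abs t}f''(0).
\]
Set $c:=f''(0)/2$. For a centered variable $\zeta$ that is bounded or
Gaussian, Taylor's formula reads
\[
 \E f(\zeta)-f(0)=\E\Big[\zeta^2\int_0^1(1-u)f''(u\zeta)\,\mathrm du\Big].
\]
It follows that
\begin{equation}\label{eq:taylor}
 c\,\E\big[\zeta^2\ee^{-\beta\abs\zeta}\big]\le\E f(\zeta)-f(0)
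 \le c\,\E\big[\zeta^2\ee^{\beta\abs\zeta}\big].
\end{equation}
For $\zeta=\xi$, the middle term lies between $cq\ee^{-\beta}$ and
$cq\ee^{\beta}$.

Next, take $\zeta=a\gamma$ with $0\le a\le1$. The weight $\gamma^2$ has
mean one, so Jensen's inequality implies
\[
 \E\big[\gamma^2\ee^{-\beta\abs\gamma}\big]
 \ge\ee^{-\beta\E\abs\gamma^3}\ge\ee^{-2\beta}
 \quad\text{and}\quad
 \E\big[\gamma^2\ee^{\beta\abs\gamma}\big]
 \le\big(\E\big[\gamma^2\ee^{\abs\gamma}\big]\big)^{\beta}\le\ee^{2\beta}.
\]
The last step uses
$\E[\gamma^2\ee^{\abs\gamma}]\le2\E[\gamma^2\ee^\gamma]=4\sqrt\ee<\ee^2$.
Thus the middle term of~\eqref{eq:taylor} lies between $ca^2\ee^{-2\beta}$
and $ca^2\ee^{2\beta}$. Both choices $a=\ee^{\pm2\beta}\sqrt q$ satisfy
$a\le\sqrt\ee/2<1$. The larger choice gives at least $cq\ee^{2\beta}$, and
the smaller gives at most $cq\ee^{-2\beta}$.
\end{proof}

\subsection{Step 2: Proof of Theorem~\ref{thm:compare}}

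Define $F(M):=\beta^{-1}\log\Tr\ee^{\beta M}$, and take the Gaussian
variables independent of the $\xi_k$. Replace the coefficients one after
another, applying Proposition~\ref{prop:one} each time conditionally on the
other coefficients. This procedure gives
\[
 \E F(\Delta+\ee^{-2\beta}Z)\le\E F(\Delta+Y)\le\E F(\Delta+\ee^{2\beta}Z).
\]
The theorem follows because
$\lmax(M)\le F(M)\le\lmax(M)+\beta^{-1}\log D$. \qed

\subsection{Step 3: Proof of Theorem~\ref{thm:er}}

Put $q:=p(1-p)=v/n$. By~\eqref{eq:casimir},
\[
 H(A)=\Delta+\sum_{i<j}(A_{ij}-p)K_{ij}
 \quad\text{where}\quad
 \Delta:=\frac{3np}{8}-\frac p2\,S\cdot S .
\]
Each $K_{ij}$ has spread one. Theorem~\ref{thm:compare} applies with
$Z=\sqrt q\,H(\Gamma)$ and $\beta:=\frac14v^{-1/4}$, both on the whole space
and on the spin-$0$ sector. In either case,
\[
 \beta^{-1}\log D\le3nv^{1/4}
 \quad\text{and}\quad
 \abs{\ee^{\pm2\beta}-1}\le v^{-1/4}.
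\]
Recall also that $\sqrt q\,\E\Lambda_0(\Gamma)=\en\,n\sqrt v$ and
$0\le\en\le1$.

On the spin-$0$ sector, $\Delta$ is a nonnegative scalar. Hence
\[
 \E\Lambda_0(A)\ge\ee^{-2\beta}\en\,n\sqrt v-3nv^{1/4}
 \ge\en\,n\sqrt v-4nv^{1/4}.
\]

For the upper bound, let $a:=\ee^{2\beta}\sqrt q$, so that $a^2\le\ee p$.
Proposition~\ref{prop:spin} yields
\begin{align*}
 \lmax(\Delta+aH(\Gamma))
 &=\frac{3np}{8}+\max_s\Big[a\Lambda_s(\Gamma)-\frac p2s(s+1)\Big]\\
 &\le n+a\Lambda_0(\Gamma)
   +\max_{s\ge0}\Big[\frac92a\norm\Gamma s-\frac p2s^2\Big]\\
 &\le n+a\Lambda_0(\Gamma)+\frac{81\ee}{8}\norm\Gamma^2 .
\end{align*}
A Gaussian Wigner matrix satisfies the standard bound
$\E\norm\Gamma^2\le Cn$. Consequently,
\[
 \E\Lambda(A)\le\ee^{2\beta}\en\,n\sqrt v+Cn+3nv^{1/4}
 \le\en\,n\sqrt v+Cnv^{1/4}.
\]
This proves~\eqref{eq:er}.

Last, the Efron--Stein inequality gives
$\Var\Lambda(A)\le\binom n2q\,(3/4)^2\le nv$. By Chebyshev's inequality,
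$\Lambda(A)$ deviates from its mean by more than $nv^{1/4}$ with
probability at most $\sqrt v/n\le n^{-1/2}$. \qed

\section{Comparison for random regular graphs: Proof}\label{sec:reg}

Step~1 finds an approximately Erd\H{o}s--R\'enyi subgraph inside the
regular graph. Steps~2 and~3 test an optimal state for each of the two
graphs on the other one.

\subsection{Background: The configuration model}

Attach $d$ half-edges to each vertex, and join them by a uniformly random
perfect matching. The result is a $d$-regular multigraph. Its adjacency
matrix $A$ counts edges with multiplicity and ignores loops. We use the
following facts. Parts~(a) and~(b) can be found in \cite{Wor99}, and
part~(c) is Friedman's theorem \cite{Fri08}.

\begin{fact}[Random regular graphs]\label{fact:regular}
Fix $d\ge3$.
\begin{enumerate}
\item[(a)] The expected number of cycles of each fixed length in the
configuration model, including loops and double edges, is bounded in $n$.
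The probability that the multigraph is simple has a positive limit.
Conditional on being simple, it is a uniformly random $d$-regular graph.
\item[(b)] Suppose that a function of the matching changes by at most a
constant when two pairs exchange partners. Then it lies within $o(n)$ of
its mean with high probability.
\item[(c)] The adjacency matrix of a uniformly random simple $d$-regular
graph satisfies $\lmin(A)\ge-2\sqrt{d-1}-o(1)$ with high probability.
\end{enumerate}
\end{fact}

An exchange of partners changes $\Lambda(A)$ by at most $3$. By parts~(a)
and~(b), Theorem~\ref{thm:reg} reduces to the estimate
\begin{equation}\label{eq:goal}
 \E\Lambda(A)=\en\,n\sqrt d+O(nd^{1/4})
\end{equation}
for the configuration model, when $n$ is large in terms of $d$. Since
$\abs{\Lambda(A)}\le3nd/8$, bounded degrees can be absorbed into the
constant. We therefore assume that $d\ge256$.

\subsection{Step 1: An Erd\H{o}s--R\'enyi subgraph}

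Set $\kappa:=d^{3/4}$. Draw independent Poisson variables $D_1,\dots,D_n$
with mean $d-\kappa$. At vertex $i$, color a uniformly random set of
$b_i:=\min\{D_i,d\}$ half-edges blue, and color the others red. All of these
choices are independent of the matching. Let $A'$ be the adjacency matrix
of the multigraph formed by the pairs with two blue ends.

The inequality $(x-\kappa)_+\le x^2/(4\kappa)$ shows that
\begin{equation}\label{eq:excess}
 \E(D_i-d)_+\le\frac{\Var D_i}{4\kappa}\le\frac{d^{1/4}}{4}.
\end{equation}
Define $b:=\E b_i$ and $d':=b^2/d$. Then
\begin{equation}\label{eq:b}
 \kappa\le d-b\le2\kappa\le d/2
 \quad\text{and}\quad
 \sqrt{d'}=\sqrt d-O(d^{1/4}).
\end{equation}

\begin{proposition}[Blue subgraph: Energy]\label{prop:blue}
For large $n$, both $\E\Lambda(A')$ and $\E\Lambda_0(A')$ equal
$\en\,n\sqrt d+O(nd^{1/4})$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:er} and~\eqref{eq:b}, it suffices to couple the blue
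subgraph with $G(n,d'/n)$ so that they differ in $O(nd^{1/4})$ edges on
average.

Let $M$ be the number of pairs with two blue ends, and put
$m:=\lfloor d'n/2\rfloor$. Given the matching, each pair that is not a loop
has two blue ends with probability $(b/d)^2$. The colorings of distinct
vertices are independent, and each affects at most $d$ pairs. Thus
$\E\abs{M-m}=o(n)$. Conditional on the $D_i$, the coloring, and $M$, these
pairs form a uniformly random family of $M$ disjoint pairs of blue
half-edges.

We can generate such a family as follows. Give vertex $i$ a total of $D_i$
tokens, consisting of its $b_i$ blue half-edges and $(D_i-d)_+$ extra
tokens. List all of the tokens in a uniformly random order. Among the first
$2M$ entries, replace each extra token by a uniformly random blue half-edge
that is not yet among them. Then pair consecutive entries. By symmetry, the
outcome has the correct distribution. By~\eqref{eq:excess}, the
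replacements alter at most $nd^{1/4}/4$ pairs on average.

Given $\sum_iD_i$, the vertex labels in the original list are independent
and uniform, because the $D_i$ are independent Poisson variables with the
same mean. Since $d'<d-\kappa$, the list has at least $2m$ entries with high
probability. Its first $2m$ entries then describe $m$ independent uniformly
random pairs of vertices. The expected number of loops and repetitions
among these pairs is bounded in $n$, and the number of edges of $G(n,d'/n)$
is within $o(n)$ of $m$ on average. Hence these pairs can be coupled with
$G(n,d'/n)$ so that the expected difference is $o(n)$ edges. The
discrepancy $\abs{M-m}$ and the event that the list is too short each
contribute $o(n)$ more.
\end{proof}

\subsection{Step 2: The upper bound}

The colorings of distinct vertices are independent, so
$\E[A'\mid A]=(b/d)^2A$. The function $\Lambda$ is convex and positively
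homogeneous. By Jensen's inequality, Proposition~\ref{prop:blue},
and~\eqref{eq:b},
\[
 \E\Lambda(A)\le(d/b)^2\,\E\Lambda(A')\le\en\,n\sqrt d+O(nd^{1/4}).
\]

\subsection{Step 3: The lower bound}

Let $\mathcal F$ record the coloring and the pairs with two blue ends.
Choose an $\mathcal F$-measurable unit vector $\psi$ of spin zero with
$\ip{\psi}{H(A')\psi}=\Lambda_0(A')$. Then
\begin{equation}\label{eq:trial}
 \E\Lambda(A)\ge\E\Lambda_0(A')+\E\ip{\psi}{H(A-A')\psi}.
\end{equation}
We must show that the last term is at least $-O(nd^{1/4})$.

At vertex $i$, let $r_i:=d-b_i$ count the red half-edges, and let $u_i$
count the blue half-edges whose partners are red. Both are
$\mathcal F$-measurable. Put $R:=\sum_ir_i$. By~\eqref{eq:b} and the law of
large numbers, $R\ge n\kappa/2$ with high probability. The complementary
event contributes $o(n)$ to~\eqref{eq:trial}, since
$\norm{H(A-A')}\le3nd/8$. From now on, assume that $R\ge n\kappa/2$.

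Given $\mathcal F$, the law of the remaining pairs is invariant under
permutations of the red half-edges. Each remaining blue half-edge is
therefore joined to a specified red one with probability $1/R$. Two
specified red half-edges are joined with a common probability
$\alpha\le1/(R-1)\le2/R$. For $i\ne j$, it follows that
\[
 \E[A_{ij}-A'_{ij}\mid\mathcal F]=\frac{u_ir_j+r_iu_j}{R}+\alpha\,r_ir_j .
\]
Apply Proposition~\ref{prop:lowrank} to both terms, with the centering
constants $r_0:=d-b$ and $u_0:=b(1-b/d)$:
\begin{equation}\label{eq:loss}
 \E\big[\ip{\psi}{H(A-A')\psi}\mid\mathcal F\big]
 \ge-\frac{3}{2\kappa}\Big(\norm{u-u_0\mathbf 1}\,\norm{r-r_0\mathbf 1}
 +\norm{r-r_0\mathbf 1}^2\Big).
\end{equation}

Truncation does not increase variance, so $\Var r_i=\Var b_i\le d$. Thus
$\E\norm{r-r_0\mathbf 1}^2\le nd$. To treat $u$, condition on the matching.
If vertex $i$ has $d$ distinct neighbors other than itself, then $u_i$ given
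$b_i$ is binomial with parameters $b_i$ and $1-b/d$. In this case, $u_i$ has
mean $u_0$ and variance at most $d/4+d$. By Fact~\ref{fact:regular}(a), the
expected number of other vertices is bounded. Hence
$\E\norm{u-u_0\mathbf 1}^2\le2nd$ for large $n$.

By Cauchy--Schwarz, the right-hand side of~\eqref{eq:loss} has expectation
at least $-4nd/\kappa=-4nd^{1/4}$. Together with~\eqref{eq:trial} and
Proposition~\ref{prop:blue}, this gives the lower bound
in~\eqref{eq:goal}. Theorem~\ref{thm:reg} is proved. \qed

\section{Bounds from entangled states: Proof}\label{sec:entangle}

This section completes the proof of Theorem~\ref{thm:bounds}. Let $G$ be a
simple $d$-regular graph with $d\ge3$. A pure product state is described by
unit Bloch vectors $x_1,\dots,x_n\in\R^3$, and it assigns the expectation
$-x_i\cdot x_j/4$ to $K_{ij}$. Therefore
\begin{equation}\label{eq:prod}
 \Prod(G)=\frac{nd}{8}+\frac{n\sqrt d}{8}\,\tau
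 \quad\text{where}\quad
 \tau:=\sqrt d\,\max_{x_1,\dots,x_n}\frac1{\abs E}
 \sum_{ij\in E}(-x_i\cdot x_j).
\end{equation}
Independent random Bloch vectors show that $\tau\ge0$. The Rayleigh
principle gives $\tau\le\abs{\lmin(A)}/\sqrt d$.

\subsection{Step 1: Improving a product state}

\begin{proposition}[Surplus: Commuting rotations]\label{prop:circuit}
Let $T$ be the number of edges of $G$ that lie in a triangle. For each
$t\in[0,1]$,
\[
 \Lambda(A)\ge\frac{n\sqrt d}{8}\,(1-t^2)\Big(\tau+\frac{2t}{\pi}\Big)-T .
\]
\end{proposition}

\begin{proof}
Take Bloch vectors $x_i$ that attain the maximum in~\eqref{eq:prod}.
Complete each one to a positively oriented orthonormal frame
$(x_i,y_i,z_i)$. The matrices $X_i:=x_i\cdot\sigma_i$,
$Y_i:=y_i\cdot\sigma_i$, and $Z_i:=z_i\cdot\sigma_i$ obey the Pauli
relations, and the product state is the joint $+1$ eigenvector of the
$X_i$. Put $\varphi:=t/\sqrt d$, and apply to this state the unitary
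\[
 U:=\exp\Big(-\frac{\ii\varphi}{2}\sum_{ij\in E}\epsilon_{ij}Z_iZ_j\Big),
\]
where the signs $\epsilon_{ij}$ will be chosen below. Brackets
$\langle\cdot\rangle$ denote expectations in the resulting state.

Let $c:=\cos^{d-1}\varphi$. The Pauli relations imply
\[
 U^*(X_i\pm\ii Y_i)U=(X_i\pm\ii Y_i)
 \exp\Big(\pm\ii\varphi\sum_{k:\,ik\in E}\epsilon_{ik}Z_k\Big).
\]
Consider an edge $ij$ that lies in no triangle. In the product state, the
$Z_k$ are independent uniform signs. Also,
$(X_i+\ii Y_i)(X_j\pm\ii Y_j)$ commutes with $Z_iZ_j$. We find that
\[
 \langle(X_i+\ii Y_i)Z_j\rangle=\ii c\,\epsilon_{ij}\sin\varphi,\qquad
 \langle(X_i+\ii Y_i)(X_j\pm\ii Y_j)\rangle=c^2,\qquad
 \langle Z_iZ_j\rangle=0,
\]
and the same holds with $i$ and $j$ exchanged. Thus
$\langle X_iX_j\rangle=c^2$ and
$\langle Y_iZ_j\rangle=\langle Z_iY_j\rangle=c\,\epsilon_{ij}\sin\varphi$,
while the other six correlations vanish. Expand $\sigma_i\cdot\sigma_j$ in
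the two frames, and choose the favorable sign $\epsilon_{ij}$ to obtain
\begin{equation}\label{eq:edge}
 4\langle K_{ij}\rangle=-c^2\,x_i\cdot x_j
 +c\sin\varphi\;\abs{y_i\cdot z_j+z_i\cdot y_j}.
\end{equation}
For an edge in a triangle, the left-hand side of~\eqref{eq:edge} is at least
$-1$ and the right-hand side is at most $3$. Using~\eqref{eq:edge} for these
edges too overstates the total energy by at most $T$.

Next, we choose the frames. With $w_i:=y_i+\ii z_i\in\C^3$ and the bilinear
dot product,
\[
 y_i\cdot z_j+z_i\cdot y_j=\operatorname{Im}(w_i\cdot w_j).
\]
Rotating a frame about $x_i$ multiplies $w_i$ by a phase. To evaluate the
modulus, we may therefore take $z_i=z_j$, which gives
$\abs{w_i\cdot w_j}=1-x_i\cdot x_j$. Under independent uniform rotations,
the absolute value in~\eqref{eq:edge} has mean
$\frac2\pi(1-x_i\cdot x_j)$. The average of this mean over the edges is at
least $2/\pi$ because $\tau\ge0$. Hence some choice of frames certifies that
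\[
 \Lambda(A)\ge\frac{nd}{8}
 \Big(\frac{c^2\tau}{\sqrt d}+\frac2\pi\,c\sin\varphi\Big)-T .
\]
Finally, $c\ge(1-t^2/(2d))^d\ge1-t^2/2$ and
$\sin\varphi\ge\varphi\,(1-t^2/2)$. Thus $c^2\ge1-t^2$ and
$c\sin\varphi\ge(1-t^2)\,t/\sqrt d$.
\end{proof}

\subsection{Step 2: The gap above product states}

Let $G$ be uniformly random. By Fact~\ref{fact:regular}, with high
probability $T=o(n)$ and $\tau\le2$. Take $t=0.15$ in
Proposition~\ref{prop:circuit}, and compare with~\eqref{eq:prod}:
\[
 \frac{\QMC(G)-\Prod(G)}{n\sqrt d}
 \ge\frac18\Big[\frac{2t}{\pi}(1-t^2)-2t^2\Big]-o(1).
\]
The bracket exceeds $0.0483$. This proves~\eqref{eq:gap}.

\subsection{Step 3: A lower bound for the Gaussian energy}\label{sec:wave}

It remains to bound $\tau$ below. Fix an integer $L\ge2$. For each vertex
$i$, let $\omega_i\in\R^n$ be the unit vector proportional to
\[
 k\longmapsto\Big(\frac{-1}{\sqrt{d-1}}\Big)^{\operatorname{dist}(i,k)}
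 \,\mathbf 1\{\operatorname{dist}(i,k)<L\}.
\]
Suppose that the neighborhood of radius $L$ around the edge $ij$ is a tree.
Before normalization, both vectors have squared norm $1+(L-1)d/(d-1)$, and
their inner product is $-2(L-1)/\sqrt{d-1}$. Hence
$\ip{\omega_i}{\omega_j}=-\rho_L$, where $\rho_L\to2\sqrt{d-1}/d$ as
$L\to\infty$. By Fact~\ref{fact:regular}(a), with high probability all but
$o(n)$ edges have this property.

Let $W$ be a $3\times n$ matrix with independent standard normal entries,
and set $x_i:=W\omega_i/\norm{W\omega_i}$. The map $g\mapsto g/\norm g$ on
$\R^3$ is odd. Its Hermite expansion gives
\[
 \E_W[x_i\cdot x_j]=\sum_{k\text{ odd}}a_k\ip{\omega_i}{\omega_j}^k
 \quad\text{with}\quad a_k\ge0
 \quad\text{and}\quad a_1=\frac{(\E\norm g)^2}{3}=\frac{8}{3\pi},
\]
where $g$ is standard normal in $\R^3$. Therefore
$\tau\ge\frac{8}{3\pi}\sqrt d\,\rho_L-o(1)$ with high probability.

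Combine this estimate with Proposition~\ref{prop:circuit} and
Theorem~\ref{thm:reg}. For every $d\ge3$, $L\ge2$, and $t\in[0,1]$,
\[
 \liminf_{n\to\infty}\en\ge\frac{1-t^2}{8}
 \Big(\frac{8}{3\pi}\sqrt d\,\rho_L+\frac{2t}{\pi}\Big)-Cd^{-1/4}.
\]
Let $L\to\infty$ and then $d\to\infty$. At $t=0.18$, the right-hand side
tends to
\[
 \frac{1-t^2}{8}\Big(\frac{16}{3\pi}+\frac{2t}{\pi}\Big)>0.219 .
\]
Together with Proposition~\ref{prop:upper}, this proves~\eqref{eq:window}
and completes the proof of Theorem~\ref{thm:bounds}. \qed

\end{document}
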